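\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{All Friedmann universes in the empty Kaluza-Klein solutions in 5D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The empty five-dimensional solutions of Davidson, Sonnenschein and Vozmediano contain many Friedmann-Robertson-Walker (FRW) universes. The known ones are obtained by assuming that the sections of constant cosmic time are the maximally symmetric 3-spaces of the bulk. We make no assumption about the embedding and determine all FRW hypersurfaces, for every nonzero mass parameter, every cosmological constant and spatial curvature, and both signatures of the extra dimension. Besides the known hypersurfaces there is exactly one further family, which we give in closed form. Its members are homogeneous and isotropic, although their embeddings are not. In this way a single bulk contains open, flat and closed universes with complete spatial sections. We also prove that no mixture of non-phantom fluids with linear equations of state belongs to the new family. In particular, the flat $\Lambda$CDM model cannot be embedded, even locally, in a spherical or hyperbolic bulk of nonzero mass.
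\end{abstract}

\section{Introduction}

Induced-matter and braneworld theories both regard spacetime as a hypersurface in an empty five-dimensional world. By the Campbell-Magaard theorem, an analytic spacetime can be embedded locally in \emph{some} Einstein space of one more dimension \cite{SWCampbell}. The theorem does not say which spacetimes lie in a \emph{given} bulk.

For cosmology the natural bulks are the Kaluza-Klein solutions of Davidson, Sonnenschein and Vozmediano (DSV) \cite{DSV}. Ponce de Leon \cite{PdL} showed that these solutions and their static counterparts generate a wide variety of FRW models, and that they reproduce the generalized Friedmann equation of brane cosmology \cite{BDEL,Kraus,Ida}. The time-dependent and static solutions can be written together as
\begin{equation}\label{bulk}
\bar g=\frac{dr^2}{F}-\ve F\,dT^2+r^2h_k,\qquad F(r)=k-\lambda r^2-\frac{\mu}{r^2}.
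\end{equation}
Here $h_k$ is the metric of the simply connected 3-space $\Sigma_k$ of curvature $k=0,\pm1$, $6\lambda$ is the cosmological constant, and $\mu$ is the mass parameter. The extra dimension is spacelike for $\ve=1$ and timelike for $\ve=-1$. For $\ve=1$ this is the Schwarzschild-(anti-)de Sitter metric.

In \cite{PdL} our universe is a copy of $\Sigma_k$ that moves along a curve in the $(T,r)$ plane. We call such hypersurfaces \emph{standard}. The same ansatz underlies the description of brane cosmologies by a generalized Birkhoff theorem \cite{MSM,BCG}, the embedding criterion of Seahra and Wesson \cite{SW}, and the embeddings in flat and anti-de Sitter space of \cite{Robertson,Akbar}. The exception to that Birkhoff theorem found by Gergely and Maartens \cite{GM,KG} concerns a different bulk. Creek, Gregory, Kanti and Mistry \cite{CGKM} considered other branes in (\ref{bulk}), assuming spherical symmetry and a perfect fluid, in order to describe stars and black holes.

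An observer in 4D, however, measures only the induced metric, and its symmetries need not extend to the bulk. For example, take the time-dependent DSV solution with $k=-1$ and $\ve=1$,
\[
-dt^2+A^2(t)\left[d\chi^2+e^{2\chi}(dx_1^2+dx_2^2)\right]+A_t^2\,dT^2 ,
\]
where $A_t=dA/dt>0$. On the hypersurface $e^\chi=A_t/A$ the metric is
\begin{equation}\label{example}
-(1-A^2\chi_t^2)\,dt^2+A_t^2\,(dx_1^2+dx_2^2+dT^2).
\end{equation}
Where $A|\chi_t|<1$, as happens at late times for $\lambda>0$, this is a spatially \emph{flat} FRW universe. Its scale factor is $A_t$ instead of $A$, and the Kaluza-Klein direction is one of its three spatial directions.

The aim of this work is to find all FRW hypersurfaces of (\ref{bulk}) when $\mu\neq0$. (For $\mu=0$ the bulk has constant curvature; see \cite{Robertson,Akbar}.) We will see that each of them is either standard or belongs to an explicit \emph{exceptional} family containing (\ref{example}). To our knowledge, neither this family nor the classification has appeared before.

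In section 2 we construct the exceptional family and state the classification. In section 3 we prove that there are no other FRW hypersurfaces. In section 4 we derive the consequences for induced-matter and braneworld cosmology.

\section{Relaxing the symmetry ansatz}

\subsection{The bulk}

We use the signature $(-,+,+,+,\ve)$, so our $\ve$ is opposite to the $\epsilon$ of \cite{PdL}. In the notation of that paper, the time-dependent solutions have
\[
r=A(t),\qquad T=B_0y,\qquad F=-A_t^2,\qquad \mu=f_\Lambda/4,
\]
and the static ones have
\[
r={\cal A}(y),\qquad T=B_0t,\qquad F=\ve{\cal A}'^2,\qquad \mu={\cal C}/3 .
\]
As in these solutions, $r>0$ ranges over an interval on which $F\neq0$, with $F<0$ if $\ve=-1$. The coordinate $T$ ranges over $\mathbb R$. Throughout we assume $\mu\ne0$, and we put
\begin{equation}\label{defs}
m=\frac{\mu}{r^4},\qquad G=-\frac{\ve F}{r^2},\qquad \gamma=\sqrt{|G|},\qquad \delta={\rm sgn}\,G .
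\end{equation}
Then
\begin{equation}\label{Gprime}
\bar g=\frac{dr^2}{F}+r^2(G\,dT^2+h_k),\qquad \frac{dG}{dr}=\frac{2\ve(k-2mr^2)}{r^3}.
\end{equation}

By an \emph{FRW hypersurface} we mean a smooth, connected, immersed hypersurface $M$ whose induced metric $g$ has, near each point, the form $-d\tau^2+a^2(\tau)h_\kappa$. Here $h_\kappa$ has constant curvature $\kappa$, which we do not normalize. A dot denotes $d/d\tau$, and
\begin{equation}
u=\partial_\tau,\qquad H=\frac{\dot a}{a},\qquad X=H^2+\frac{\kappa}{a^2},\qquad \Delta=X-\frac{\ddot a}{a}.
\end{equation}
The effective density is given by $8\pi G_N\rho^{\rm eff}=3X$, and $\dot X=-2H\Delta$.

\subsection{Standard hypersurfaces}

A standard hypersurface is, locally, the product of $\Sigma_k$ with a timelike curve $(T(\tau),r(\tau))$. It is FRW with $a=r$ and $\kappa=k$. The condition that $\tau$ be proper time reads
\begin{equation}\label{standard}
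F^2\dot T^2=\ve a^2\left(X-\lambda-\frac{\mu}{a^4}\right).
\end{equation}
Thus a given model has a standard embedding when $a$ can be normalized so that $\kappa=k$, $a$ lies in the range of $r$, and the right-hand side is the square of a smooth function. This is the case treated in \cite{PdL,SW}.

\subsection{Exceptional hypersurfaces}

Let $Y$ be a nonconstant function on $\Sigma_k$ with
\begin{equation}\label{Yeq}
{\rm Hess}\,Y=-kY\,h_k .
\end{equation}
For $k=\pm1$ these are the restrictions of linear functions to the sphere or hyperboloid, and for $k=0$ they are the affine functions. With $s=|\nabla Y|$, the quantity $J=s^2+kY^2$ is constant. Where $s\ne0$ we can write
\begin{equation}\label{fibre}
h_k=d\chi^2+s^2h^{(2)},\qquad dY=s\,d\chi ,
\end{equation}
with $h^{(2)}$ a 2-metric of constant curvature $kJ$.

Choose a real number $\omega$ and a function $\phi(T)$ such that
\begin{equation}\label{phieq}
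\phi''=\omega\phi,\qquad \phi'^2-\omega\phi^2=-\delta J .
\end{equation}
Define
\begin{equation}\label{aPi}
B=\omega-kG,\qquad a^2=r^2B=\omega r^2+\ve kF,\qquad \Pi=\ve(k-2mr^2)^2-a^2 .
\end{equation}
The \emph{exceptional hypersurface} with these data is
\begin{equation}\label{exc}
Y=\gamma(r)\,\phi(T),\qquad\mbox{restricted to}\qquad \phi\neq0,\quad a^2>0,\quad F\Pi>0 .
\end{equation}
Example (\ref{example}) has $k=-1$, $Y=e^\chi$, $\omega=0$ and $\phi=1$.

We now compute the induced metric. On $Y=\gamma\phi$ we have $s^2=J-k\gamma^2\phi^2$, so (\ref{phieq}) gives
\begin{equation}\label{key}
\phi'^2+\delta s^2=B\phi^2 .
\end{equation}
Where $s\neq0$ we use $(T,r)$ and the coordinates of $h^{(2)}$. Since $s\,d\chi=\gamma\phi'dT+\phi\,d\gamma$,
\begin{equation}\label{block}
G\,dT^2+d\chi^2=\frac{B\gamma^2\phi^2dT^2+2\gamma\phi\phi'\,dT\,d\gamma+\phi^2d\gamma^2}{s^2}
=B\vartheta^2+\frac{\delta\,d\gamma^2}{B},
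\end{equation}
where
\[
\vartheta=\frac{\gamma\phi}{s}\,dT+\frac{\phi'}{Bs}\,d\gamma .
\]
This one-form is closed, because
\[
\frac{\partial}{\partial\gamma}\left(\frac{\gamma\phi}{s}\right)=\frac{J\phi}{s^3}=\frac{\partial}{\partial T}\left(\frac{\phi'}{Bs}\right).
\]
Write $\vartheta=d\xi$. As $\phi\ne0$, we may use $(r,\xi)$ in place of $(r,T)$. For $\sigma=s/\sqrt B$, equations (\ref{phieq}) and (\ref{key}) yield
\[
d\sigma=-\frac{k\gamma\phi'}{\sqrt B}\,d\xi,\qquad d\left(\frac{\gamma\phi'}{\sqrt B}\right)=\omega\sigma\,d\xi .
\]
Hence $\sigma$ depends on $\xi$ alone, with $\sigma''=-k\omega\sigma$ and $\sigma'^2+k\omega\sigma^2=kJ$. These equations say that $d\xi^2+\sigma^2h^{(2)}$ has constant curvature $k\omega$. Finally, (\ref{Gprime}) gives
\[
\frac{dr^2}{F}+\frac{r^2\delta\,d\gamma^2}{B}=-\frac{\Pi\,dr^2}{Fa^2}.
\]
The induced metric is therefore FRW:
\begin{equation}\label{excFRW}
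g=-d\tau^2+a^2\left(d\xi^2+\sigma^2h^{(2)}\right),\qquad \kappa=k\omega,\qquad \dot r^2=\frac{Fa^2}{\Pi}.
\end{equation}

The points with $s=0$ are regular centres. There $\phi'\neq0$ by (\ref{key}), so the hypersurface is a smooth graph over $r$ and $\Sigma_k$. Rescale $Y$ and $\phi$ so that $kJ=1$, and let $\hat x^i$ be the unit vector that parametrizes the sphere $h^{(2)}$. The functions $s\hat x^i$ are smooth coordinates on $\Sigma_k$. Thus $r$ and $\sigma\hat x^i$ are smooth coordinates on the hypersurface, and in them (\ref{excFRW}) is the usual regular FRW metric.

Every pair $(\omega,r_0)$ with $a^2>0$ and $F\Pi>0$ occurs. Indeed, choose $Y$ and a point at which $Y\neq0$ and $s/|Y|$ is small. Then put $\phi=Y/\gamma(r_0)$ and determine $\phi'$ from (\ref{key}).

For $G>0$ and $k=\pm1$, the sections $r=\,$constant are hypersurfaces of constant curvature in $\mathbb R\times\Sigma_k$. Those were classified by Manfio and Tojeiro \cite{MT}; see also \cite{KNT}. We will not need their results.

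Our main result is that the two constructions exhaust all possibilities.

\medskip
\noindent{\bf Theorem.} {\em Let $\mu\neq0$. A connected hypersurface of the bulk (\ref{bulk}) is FRW if and only if it is standard or is an open part of an exceptional hypersurface (\ref{exc}).}
\medskip

We have just proved the ``if'' part. The next section proves the converse.

\section{Generating spacetime on an arbitrary hypersurface}

Let $M$ be an FRW hypersurface with unit normal $n$, so that $\ip nn=\ve$. Let $K(v,w)=\ip{\bar\nabla_vn}{w}$ be its extrinsic curvature. Denote by $P$ the orthogonal projector onto the $(T,r)$ plane and by $S=1-P$ the projector onto $\Sigma_k$. We use the same letters for the associated symmetric forms and their restrictions to $M$.

If $Sn=0$ everywhere, then $M$ is tangent to $\Sigma_k$ and is standard. So suppose that the open set $U=\{Sn\neq0\}$ is not empty. Until section 3.4 we work in $U$, inside one FRW chart.

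Write $Sn=q\nu$, with $q>0$ and $\nu$ a unit vector. Let $E$ be the spacelike 2-plane tangent to both $M$ and $\Sigma_k$, and let $D$ be its Lorentzian orthogonal complement in $TM$. The projection of $TM$ to the $(T,r)$ plane has kernel $E$, so $T$ and $r$ are independent functions on $U$.

The form $P$ annihilates $E$ and equals $g-\nu\otimes\nu$ on $D$. The tangential part $\nu-\ve qn$ of $\nu$ lies in $D$ and has squared norm $1-\ve q^2$. Thus, regarding $P_D$ as an endomorphism of $D$,
\begin{equation}\label{Pinv}
{\rm tr}\,P_D=1+\ve q^2,\qquad \det P_D=\ve q^2 .
\end{equation}

\subsection{The Gauss equation}

For symmetric forms $A$ and $C$ put
\[
(A\wedge C)_{abcd}=\tfrac12(A_{ac}C_{bd}+A_{bd}C_{ac}-A_{ad}C_{bc}-A_{bc}C_{ad}).
\]
By the warped product formulas \cite{ONeill}, the bulk sectional curvatures are
\[
\frac{k-F}{r^2}=\lambda+m,\qquad -\frac{F'}{2r}=\lambda-m,\qquad -\frac{F''}{2}=\lambda+3m
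\]
for planes tangent to $\Sigma_k$, mixed planes and the $(T,r)$ plane, respectively. Hence the curvature tensors of the bulk and of $M$ are
\[
\bar R=(\lambda+m)\,\bar g\wedge\bar g-4m\,\bar g\wedge P+6m\,P\wedge P,\qquad
R=X\,g\wedge g+2\Delta\,g\wedge(u\otimes u).
\]
With $W=X-\lambda-m$, the Gauss equation $R=\bar R+\ve K\wedge K$ becomes
\begin{equation}\label{gauss}
\ve K\wedge K+6m\,P\wedge P=g\wedge\left(Wg+2\Delta\,u\otimes u+4mP\right).
\end{equation}

\paragraph{$K$ preserves $D$ and $E$.}
This step is an instance of Pleba\'nski's algebraic classification of symmetric tensors \cite{Plebanski}, and we give a direct proof. Take null vectors $l,l'\in D$ with $g(l,l')=-1$, and a complex null vector $j$ in the complexification of $E$ with $g(j,\bar j)=1$. For every complex $z$, the metric vanishes on the plane spanned by
\[
v_1=l+z\bar j,\qquad v_2=j+zl' .
\]
The right-hand side of (\ref{gauss}) vanishes on this plane, while $P\wedge P$ takes the value $-\ve q^2z^2$. Therefore
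\begin{equation}\label{null}
K(v_1,v_1)K(v_2,v_2)-K(v_1,v_2)^2=6mq^2z^2 .
\end{equation}
With $t=K_{ll'}+K_{j\bar j}$, the coefficients of $z^0$, $z^1$, $z^4$ and $z^2$ are
\begin{gather}
K_{ll}K_{jj}=K_{lj}^2,\qquad K_{ll}K_{l'j}+K_{l\bar j}K_{jj}=tK_{lj},\qquad K_{l'l'}K_{\bar j\bar j}=K_{l'\bar j}^2,\label{coef}\\
K_{ll}K_{l'l'}+4K_{l\bar j}K_{l'j}-2K_{lj}K_{l'\bar j}+|K_{jj}|^2-t^2=6mq^2 .\label{coef2}
\end{gather}
Suppose $K_{lj}\neq0$, and choose the phase of $j$ to make it real. Then (\ref{coef}) shows that $K_{ll}\ne0$, that $K_{jj}$ is real and nonzero, and that
\[
K_{l'j}=\frac{K_{lj}(t-K_{jj})}{K_{ll}},\qquad K_{l'l'}=\frac{(t-K_{jj})^2}{K_{ll}} .
\]
The left-hand side of (\ref{coef2}) is now
\[
(t-K_{jj})^2+2K_{jj}(t-K_{jj})+K_{jj}^2-t^2=0,
\]
which contradicts $mq^2\ne0$. Hence $K_{lj}=0$, and exchanging $l$ and $l'$ gives $K_{l'j}=0$. Thus $K=K_D\oplus K_E$.

The reflection that equals $+1$ on $D$ and $-1$ on $E$ now preserves $g$, $P$ and $K$. By (\ref{gauss}) it also preserves $\Delta\,u\otimes u$. As $u$ is timelike, it follows that $u\in D$ wherever $\Delta\neq0$. The $EE$, $DE$ and $DD$ components of (\ref{gauss}) are then
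\begin{align}
\ve\det K_E&=W,\label{EE}\\
\ve K_D\otimes K_E&=(Wg+\Delta\,u\otimes u+2mP)_D\otimes g_E,\label{DE}\\
\ve\det K_D+6m\ve q^2&=W-\Delta+2m(1+\ve q^2).\label{DD}
\end{align}

\paragraph{$K_E$ is a multiple of $g_E$.}
If it were not, (\ref{DE}) would give $K_D=0$ and $Wg+\Delta\,u\otimes u+2mP=0$ on $D$. The trace of the last equation, combined with (\ref{DD}), gives $W=-6m\ve q^2$. Therefore
\[
\Delta\,u\otimes u=2m(3\ve q^2g-P)\quad\mbox{on } D .
\]
Taking determinants and using (\ref{Pinv}), we get $(3\ve q^2-1)\ve q^2=0$, so $\ve q^2=1/3$. Then $\Delta\,u\otimes u=2m\,\nu\otimes\nu$ on $D$. This is impossible, since $u$ is timelike and the tangential part of $\nu$ has squared norm $2/3$.

Thus $K_E=\beta g_E$ for some function $\beta$. Equations (\ref{EE}), (\ref{DE}) and (\ref{coef2}) reduce to
\begin{equation}\label{alg}
\ve\beta^2=W,\qquad \ve\beta(K-\beta g)_D=(\Delta\,u\otimes u+2mP)_D,\qquad \det(K-\beta g)_D=-6mq^2 .
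\end{equation}

At a point where $\Delta=0$, the determinant of the middle equation gives $4m^2\ve q^2=-6m\ve q^2W$, that is, $m=3(X-\lambda)$. If $\Delta$ vanished on an open set, then $X$ would be constant there, and so would $m$ and $r$. This contradicts $dr\ne0$. Hence $\Delta\neq0$ on a dense subset of $U$, and by continuity $u\in D$ everywhere in $U$.

Complete $u$ to an orthonormal basis $(u,e)$ of $D$, labelled by the indices $0$ and $1$. Put $\theta=\ip{\nu}{u}/q$ and $\nu_1=\ip\nu e$. Then
\begin{equation}\label{Pcomp}
P_{01}=-\theta q\nu_1,\qquad P_{11}=1-\nu_1^2=q^2(\ve-\theta^2).
\end{equation}
The determinant of the middle equation in (\ref{alg}) now reads $4m^2\ve q^2-2m\Delta P_{11}=-6m\ve q^2W$, or
\begin{equation}\label{star}
m=3(X-\lambda)-\Delta(1-\ve\theta^2).
\end{equation}

\subsection{The bulk radius is a function of cosmic time}

Let $\varrho=\bar\nabla\ln r$. The connection of a warped product gives
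\begin{equation}\label{dS}
(\bar\nabla_vS)w=-\ip{Sv}{Sw}\varrho-\ip{\varrho}{w}Sv .
\end{equation}
By the definition of $\theta$, the vector $V=u-\theta n$ satisfies $SV=0$. We differentiate this identity along a vector $Z$ tangent to $M$ and orthogonal to $u$. The FRW geometry gives $\bar\nabla_Zu=HZ-\ve K(Z,u)n$, so
\begin{equation}\label{dV}
S\Big[\big(H-\ip\varrho V\big)Z-\theta KZ-\big(\ve K(Z,u)+Z(\theta)\big)n\Big]=0 .
\end{equation}
For $Z\in E$ this gives $H-\ip\varrho V=\theta\beta$. For $Z=e$ we have $Ke=-K_{01}u+K_{11}e$, and the $\nu$ component of (\ref{dV}) becomes
\[
q\,e(\theta)=-\theta\nu_1(K_{11}-\beta)-q(\ve-\theta^2)K_{01}.
\]
Multiply by $\ve\beta$ and use (\ref{alg}) and (\ref{Pcomp}). The two terms cancel:
\begin{equation}
\ve\beta q\,e(\theta)=-2m\left[\theta\nu_1P_{11}+q(\ve-\theta^2)P_{01}\right]=0 .
\end{equation}

Where $\beta\ne0$, we conclude that $e(\theta)=0$. Since $X$ and $\Delta$ depend only on $\tau$, equation (\ref{star}) then gives $e(m)=0$. In the interior of the set $\beta=0$ we have $m=X-\lambda$, and again $e(m)=0$. By continuity $e(r)=0$ throughout $U$. As $r$ is also constant along $E$, we have shown that locally
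\begin{equation}\label{rtau}
r=r(\tau),\qquad \dot r\neq0 .
\end{equation}

\subsection{Integration of the embedding equations}

Fixing $(T,r)$ on $M$ defines a surface $L(T,r)\subset\Sigma_k$, tangent to $E$ and normal to $\nu$. For $Z\in E$, equation (\ref{dS}) and $\bar\nabla_Zn=\beta Z$ give
\[
\bar\nabla_Z(q\nu)=\big(\beta-\ip\varrho n\big)Z,\qquad \bar\nabla_Z(Pn)=\ip\varrho nZ .
\]
The first equation shows that $L$ is totally umbilical and that $q$ is constant on it. The second shows that the $T$ and $r$ components of $Pn$ are constant on $L$.

When the point $(T,r)$ moves with velocity $v$, the surface $L$ moves in $\Sigma_k$ with normal speed $-\ip{Pn}{v}/(rq)$. This speed is constant on $L$, so the surfaces $L(T,r)$ are parallel to one another. Let $\chi$ be the signed distance from one of them. Then $M$ is locally a graph $\chi=\chi(T,r)$, and
\[
h_k=d\chi^2+s(\chi)^2h^{(2)},\qquad s>0,\qquad s''=-ks,\qquad s'^2+ks^2=k_2 ,
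\]
where $h^{(2)}$ has constant curvature $k_2$.

By (\ref{rtau}), $\tau$ is a function on the $(T,r)$ plane. Choose a second coordinate $\xi$ on that plane which is constant along $u$. Since $u$ has the same expansion rate $H$ in all directions, we can reparametrize $\xi$ so that
\[
g=-d\tau^2+a^2\left(d\xi^2+\sigma(\xi)^2h^{(2)}\right),\qquad \sigma''=-\kappa\sigma,\qquad \sigma'^2+\kappa\sigma^2=k_2 .
\]
Note that $T_\xi\neq0$, because $T$ and $r$ are independent. Put $b(\tau)=a/r$. Comparison with (\ref{Gprime}) gives the embedding equations
\begin{gather}
s(\chi)=b\sigma,\qquad GT_\xi^2+\chi_\xi^2=b^2,\qquad GT_\tau T_\xi+\chi_\tau\chi_\xi=0,\label{emb}\\
GT_\tau^2+\chi_\tau^2=-(1+\dot r^2/F)/r^2 .\label{emb2}
\end{gather}

Define $c=T_\xi s'/s$. The first two equations in (\ref{emb}) imply
\begin{equation}\label{ceq}
c^2G=\kappa-kb^2 ,
\end{equation}
so $c$ depends only on $\tau$. Where $c\ne0$ we have $s'\neq0$, and (\ref{emb}) gives
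\begin{equation}\label{Tder}
T_\xi=\frac{cs}{s'},\qquad T_\tau=-\frac{\dot b\,\sigma'}{cGs'} .
\end{equation}
Differentiating, and using (\ref{ceq}), we find
\[
\partial_\tau T_\xi=\frac{\dot cs}{s'}+\frac{ck_2\dot b\sigma}{s'^3},\qquad \partial_\xi T_\tau=\frac{ck_2\dot b\sigma}{s'^3}.
\]
Thus $\dot c=0$ wherever $c\ne0$, and $c$ is constant. There are two cases.

\paragraph{The case $c\neq0$.}
Here $k\ne0$. Otherwise (\ref{ceq}) would make $G$ constant, contrary to (\ref{Gprime}) and (\ref{rtau}). The function $Y=-ks'(\chi)$ satisfies (\ref{Yeq}) and (\ref{fibre}), with $J=kk_2$. From (\ref{ceq}) we have $c^2\dot G=-2kb\dot b$. Together with (\ref{Tder}) this gives
\[
Y_\xi=\frac{b\sigma'}{c}\,T_\xi,\qquad
Y_\tau-\frac{\dot G}{2G}Y=\frac{b\dot b}{s'}\left(\sigma^2-\frac{s'^2}{c^2G}\right)=-\frac{b\dot b\,\sigma'^2}{c^2Gs'}=\frac{b\sigma'}{c}\,T_\tau .
\]
In other words, $d(Y/\gamma)=(b\sigma'/c\gamma)\,dT$. Hence $Y=\gamma\phi(T)$ for a function $\phi$ with $\phi'=b\sigma'/(c\gamma)$. One more $\xi$ derivative gives $\phi''=\omega\phi$ with $\omega=k\kappa/c^2$. Moreover,
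\[
\phi'^2-\omega\phi^2=\frac{b^2\sigma'^2-k\kappa s'^2}{c^2\gamma^2}=-\frac{kk_2(\kappa-kb^2)}{c^2\gamma^2}=-\delta J ,
\]
which is (\ref{phieq}).

\paragraph{The case $c=0$.}
Here $s'=0$ on $M$, so $s$, $b$ and $\sigma$ are constant. Then $\kappa=0$, and $k=0$ by (\ref{ceq}). We normalize $s=b=1$, so that $\chi$ is a Cartesian coordinate. The last equation in (\ref{emb}) gives
\[
T_\tau=\ell\chi_\xi,\qquad \chi_\tau=-\ell GT_\xi ,
\]
and (\ref{emb2}) shows that $\ell$ depends only on $\tau$. Put $\eta=\chi_\xi/T_\xi$. The $\xi$ and $\tau$ derivatives of $GT_\xi^2+\chi_\xi^2=1$ then yield, respectively,
\[
\eta_\tau=0,\qquad \dot G+2\ell G\eta_\xi=0 .
\]
Since $\dot G\neq0$, it follows that $\eta_\xi$ is a nonzero constant $\eta_1$.

Define $Y=1/(\eta_1T_\xi)$, so that $\eta_1^2Y^2=G+\eta^2$. Differentiating this relation gives
\[
dY=-\ell GT_\xi\,d\tau+\chi_\xi\,d\xi=d\chi .
\]
Thus $Y$ is an affine function on $\Sigma_0$, with $J=1$. Furthermore,
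\[
dY-\eta\,dT=-\ell T_\xi(G+\eta^2)\,d\tau=\frac{\dot G}{2G}\,Y\,d\tau .
\]
Again $Y=\gamma\phi(T)$, now with $\phi'=\eta/\gamma$. It follows that $\phi''=\eta_1^2\phi$ and $\phi'^2-\eta_1^2\phi^2=-\delta$. This is (\ref{phieq}) with $\omega=\eta_1^2$.

\subsection{The global form of the hypersurface}

We have shown that $U$ is locally of the form $Y=\gamma\phi$, with $dY\neq0$. In particular, it is real analytic. We must still exclude smooth junctions between pieces of different kinds.

Let $U_0$ be a connected component of $U$, and take $Y$ and $\phi$ from a neighbourhood of one of its points. They extend analytically to all of $\Sigma_k$ and $\mathbb R$. Hence $\Psi=Y-\gamma\phi$ vanishes on all of $U_0$, and $d\Psi$ is proportional to $n$ on the closure of $U_0$.

At a boundary point $p$ of $U_0$ we have $Sn=0$, and therefore $dY=0$. By (\ref{Yeq}), the critical points of $Y$ are nondegenerate extrema, at which $Y\neq0$. Also, the projection $M\to\Sigma_k$ is a submersion at $p$. So, in a small ball $N\subset M$ about $p$, the boundary of $U_0$ is contained in a single smooth curve $\Gamma$.

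The set $N\setminus\Gamma$ is connected, meets $U_0$, and contains no boundary point of $U_0$. It therefore lies in $U_0$. It follows that the closure of $U_0$ is open, so it is all of $M$, and $\Psi=0$ on $M$.

It remains to check the inequalities in (\ref{exc}). On $U_0$ we have $dY\neq0$, since the surfaces $L$ lie in level sets of $Y$. The sections $r=\,$constant are spacelike by (\ref{rtau}), so the first equality in (\ref{block}) gives $B\phi^2>0$. The metric is Lorentzian, so $F\Pi>0$.

At a boundary point $p$ we have $\phi\ne0$, because $Y\ne0$. Take $N$ inside an FRW chart. On the connected set $N\setminus\Gamma$, equations (\ref{rtau}) and (\ref{excFRW}) show that $r\sqrt B$ is a positive constant times the scale factor of the chart, and that $\Pi\dot r^2=Fr^2B$. By continuity $B>0$ and $F\Pi>0$ at $p$. This completes the proof of the theorem. \hfill$\square$

\medskip
A horizon is null, so it contains no open piece of a Lorentzian hypersurface. In a bulk extended through its horizons, the theorem therefore describes each component of a dense open subset of $M$. We do not study the matching across horizons.

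\section{Interpretation of the solutions in 4D}

\subsection{Induced matter}

The theorem gives a necessary and sufficient local condition for an FRW model to occur in a given DSV solution. The model must either satisfy the criterion that follows (\ref{standard}), or be given by (\ref{aPi}) and (\ref{excFRW}) for some $\omega$. The first class involves a free function. The second depends on the single number $\omega$, and we now derive its Friedmann equation.

With $\Omega=\omega-\ve k\lambda$, equation (\ref{aPi}) gives
\begin{gather*}
a^2=\ve k^2+r^2(\Omega-\ve km),\qquad a\dot a=r\dot r\,(\Omega+\ve km),\\
\Pi=r^2(4\ve m^2r^2-3\ve km-\Omega),\qquad \kappa-(\lambda+m)a^2=F(\Omega-\ve km).
\end{gather*}
Substituting $\dot r^2=Fa^2/\Pi$, we obtain
\begin{equation}\label{fried}
H^2+\frac{k\omega}{a^2}=\lambda+\frac{\mu}{r^4}+\frac{4\ve\mu^2F}{r^6\,\Pi},\qquad a^2=\omega r^2+\ve kF(r).
\end{equation}
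For $k\neq0$ the term $\mu/r^4$ is no longer a radiation term, because $r$ is not proportional to $a$.

Ordinary matter cannot drive this evolution.

\medskip
\noindent{\bf Corollary 1.} {\em Let $\mu\ne0$, and suppose that an FRW hypersurface has
\begin{equation}\label{mix}
\rho^{\rm eff}=\sum_{i=1}^NC_i\,a^{-3(1+w_i)},\qquad w_i\geq-1,
\end{equation}
with real constants $C_i$ and $w_i$. Then it is standard. If $\rho^{\rm eff}$ is not constant, then ${\rm sgn}\,\kappa=k$.}

\medskip
\noindent{\em Proof.} Suppose that the hypersurface is exceptional. By (\ref{rtau}), its scale factor agrees with that of (\ref{fried}) up to a constant factor. In terms of $x=r^2$, equation (\ref{fried}) reads
\begin{equation}\label{rational}
X=\lambda+\frac{\mu}{x}\,\frac{\ve k\mu-4\ve\lambda\mu x-\Omega x^2}{4\ve\mu^2-3\ve k\mu x-\Omega x^3},\qquad a^2=\Omega x+\ve k^2-\frac{\ve k\mu}{x}.
\end{equation}
Thus (\ref{mix}) is an identity in $x$ on an interval. It continues analytically along any path in the complex $x$ plane that avoids the zeros and poles of $a^2$ and the poles of $X$.

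If $k\neq0$, let $x\to0$. Then $|a^2|\to\infty$, so the sum in (\ref{mix}) stays bounded, whereas $X\sim k/(4x)$ diverges. If $k=0$, then $a^2=\omega x$ with $\omega>0$, and
\[
X=\lambda+\frac{\mu(4\ve\lambda\mu+\omega x)}{\omega x^3-4\ve\mu^2}.
\]
This function has at least two poles with $x\neq0$, near which the sum in (\ref{mix}) is bounded. In both cases we have a contradiction, so the hypersurface is standard.

If $X$ is not constant, then $\Delta\neq0$ somewhere. There $u$ is determined by the curvature, so the sections of constant cosmic time are the standard ones, and ${\rm sgn}\,\kappa=k$. \hfill$\square$

\medskip
For the barotropic models considered in \cite{PdL}, the standard embedding is therefore the only one. Moreover, no open piece of the flat $\Lambda$CDM universe, with or without radiation, can be embedded as a hypersurface in (\ref{bulk}) when $k=\pm1$ and $\mu\neq0$. This holds for every $\lambda$ and for both signatures.

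\subsection{Possible cosmological scenarios}

Consider the original time-dependent DSV solutions, for which $\ve=1$ and $F<0$. Here $G>0$, so each cylinder $r=\,$constant is a complete Riemannian manifold.

Suppose that $a^2>0$ and $\Pi<0$ at this value of $r$. On the set $\Psi=0$, the gradient of $\Psi$ within the cylinder has squared norm $B\phi^2/r^2$, by (\ref{key}). If $\phi$ vanished at a point of this set, (\ref{key}) would give $Y=s=0$ there, and $Y$ would vanish identically. Thus $\Psi=0$ is a closed regular level set, and \emph{the spatial sections are complete}. For $k\omega>0$ each of their components is compact. Explicit examples are the following.

\begin{center}
\begin{tabular}{c|c|c|c|c}
$k$ & $Y$ & $\omega$ & $\phi(T)$ & spatial sections\\ \hline
$1$ & $\cos\chi$ & $>0$ & $\cosh(\sqrt\omega\,T)/\sqrt\omega$ & closed\\
$0$ & $\chi$ & $>0$ & $\cosh(\sqrt\omega\,T)/\sqrt\omega$ & flat\\
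$-1$ & $\cosh\chi$ & $>0$ & $\sinh(\sqrt\omega\,T)/\sqrt\omega$ & open\\
$-1$ & $\cosh\chi$ & $0$ & $T$ & flat\\
$-1$ & $\cosh\chi$ & $<0$ & $\sin(\sqrt{-\omega}\,T)/\sqrt{-\omega}$ & closed
\end{tabular}
\end{center}

In each row the sections are nonempty whenever $B>0$. For $k=1$ they lie over the hemisphere $Y>0$. Unlike the standard closed universes, they do not wrap around $\Sigma_1$.

Now fix $k=-1$, $\lambda>0$ and any $\mu\neq0$. For every $\omega>-\lambda$ we have, at large $r$,
\[
F<0,\qquad a^2\sim(\omega+\lambda)r^2,\qquad \Pi\sim-(\omega+\lambda)r^2,\qquad \dot r^2\sim\lambda r^2 .
\]
The corresponding universes expand forever, with $X\to\lambda$. Since $\kappa=-\omega$ takes all three signs, we obtain the following.

\medskip
\noindent{\bf Corollary 2.} {\em Every time-dependent DSV solution with $k=-1$, $\lambda>0$, $\mu\neq0$ and a spacelike extra dimension contains, at large $r$, open, flat and closed FRW universes. They have complete spatial sections and expand forever, with $H^2\to\lambda$.}
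\medskip

The standard embeddings in the same bulk all have hyperbolic sections.

At a simple zero of $\Pi$ with $a>0$ and $F\neq0$, the density (\ref{fried}) diverges after a finite proper time. The set $\Psi=0$ remains smooth there, and its induced metric changes signature. This is the mechanism described by Mars, Senovilla and Vera \cite{MSV}.

\subsection{Matter on the brane}

For a ${\bf Z}_2$-symmetric brane, Israel's conditions \cite{Israel} make the total surface energy-momentum tensor a nonzero constant multiple of $K-({\rm tr}K)g$. If the matter is a perfect fluid with any velocity $v$, together with a tension, then $K=\alpha g+\alpha'v\otimes v$ for some functions $\alpha$ and $\alpha'$. In that case $K\wedge K=g\wedge(\alpha^2g+2\alpha\alpha'v\otimes v)$, and the left-hand side of (\ref{null}) vanishes. So $U$ must be empty. Conversely, the extrinsic curvature of a standard hypersurface has this form, with $v=u$.

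\medskip
\noindent{\bf Corollary 3.} {\em For $\mu\neq0$, a ${\bf Z}_2$-symmetric FRW brane carries a perfect fluid if and only if it is standard.}
\medskip

Thus the generalized Friedmann equation of \cite{PdL,BDEL,Kraus,Ida} holds for every perfect-fluid FRW brane in (\ref{bulk}), with no hypothesis on the embedding.

Without the fluid hypothesis the exceptional branes must be included. On them, (\ref{alg}) and (\ref{fried}) give $\beta^2=4m^2r^2F/\Pi\neq0$. From $d\xi=\vartheta$ we get $e(T)=\pm s/(aY)$, so $P_{11}=-\ve Fs^2/(aY)^2$. Then (\ref{alg}) yields
\begin{equation}
K_{11}-\beta=-\frac{2mF}{\beta a^2}\,\frac{|\nabla Y|^2}{Y^2}.
\end{equation}
The difference between the radial and tangential pressures is proportional to this quantity, which vanishes only at the centres. These branes have anisotropic stresses, in general inhomogeneous, and yet their metric is exactly FRW.

\section{Summary}

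We have determined all FRW hypersurfaces in the DSV solutions of nonzero mass, assuming nothing about the embedding.

In section 2 we constructed the exceptional hypersurfaces $rY=\sqrt{|F|}\,\phi(T)$. They have scale factor $a^2=\omega r^2+\ve kF(r)$ and spatial curvature $k\omega$. In section 3 we showed that the Gauss equation forces the bulk radius to be a function of cosmic time. The remaining equations can then be integrated, and they leave only the standard and exceptional hypersurfaces, with no smooth transition between them in a region where $F\neq0$.

In section 4 we found that the exceptional universes obey a different Friedmann equation, (\ref{fried}), and that their spatial curvature need not have the sign of $k$. They cannot describe mixtures of non-phantom fluids with linear equations of state, nor ${\bf Z}_2$-symmetric perfect-fluid branes. For those sources, the symmetry ansatz of \cite{PdL} is a consequence of the field equations. For general sources it misses exactly the family (\ref{exc}).

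\end{document}
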